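\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\x{{\boldsymbol x}}
\def\y{{\boldsymbol y}}
\def\k{{\boldsymbol k}}
\def\del{\partial}
\def\tr{\operatorname{tr}}

\title{Exact classical fields and gluon spectra\\ in high energy nucleus-nucleus collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Yang-Mills equations for the collision of two dense nuclei are solved, to all orders in both sources and at all times, for several families of Wilson lines. For an infinite-dimensional $SU(N_c)$ family the produced field is exactly abelian, and the gluon spectrum is obtained in closed form. The $SU(2)$ collisions with this property are classified. In a second family the two nuclei have arbitrary strengths, final state interactions are present, and the spectrum follows from two ordinary differential equations. These solutions show that the linearized light-cone gauge formula can miss the radiated energy by an arbitrarily large factor, and that no formula of finite degree in the Wilson lines gives the exact spectrum.
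\end{abstract}

\section{Introduction}

At small $x$ the gluons of a large nucleus are numerous enough to behave as a classical field, with a strength set by the saturation momentum $Q_s$. In the color glass condensate \cite{MV}, each nucleus is then described by a Wilson line. At leading order, gluon production is found by solving the Yang-Mills equations in the forward light-cone, with initial data built from the two Wilson lines \cite{KMW}.

This problem has been solved when one source is weak \cite{pA}, and the first saturation correction in that source is known \cite{CKW,LS}. For two dense nuclei one relies on lattice computations \cite{num} or on approximations. Kovchegov proposed a formula which assumes that final state interactions are absent \cite{Kov}, and Balitsky expanded in commutators of Wilson lines \cite{Bal}. Blaizot and Mehtar-Tani kept the exact initial field and linearized its evolution in a light-cone gauge \cite{BMT,MT}. Their compact formula is exact for proton-nucleus collisions and is not $k_t$-factorized. Blaizot, Lappi and Mehtar-Tani later found numerically that it deviates from the full result in strong fields, and that linearizing in Coulomb gauge works better except at low momentum \cite{BLM}. Other analytic work expands in proper time \cite{CFKL} or treats the produced field as weak \cite{GL,RF}. The general case remains unsolved, as recalled in \cite{Gelis}, and we know of no exact gluon spectrum for any pair of dense, non-commuting nuclei.

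In this work we obtain such spectra.
\begin{enumerate}
\item[(i)] For an explicit family of $SU(N_c)$ Wilson lines, containing an arbitrary map from the transverse plane to the sphere, we give the exact field and the exact spectrum, Eq.~(\ref{specN}).
\item[(ii)] These collisions have no final state interactions. For $SU(2)$ we find the local form of all collisions with this property (Sec.~\ref{class}).
\item[(iii)] For two ``hedgehog'' nuclei of arbitrary strengths we solve the nonlinear evolution and obtain the spectrum (\ref{specH}), which interpolates between the dilute and dense regimes.
\item[(iv)] We show that the error of the formula of \cite{BMT,MT} is unbounded, and that no polynomial in the Wilson lines equals the exact spectrum at any nonzero momentum.
\end{enumerate}
These are statements about individual configurations. We do not solve the problem for arbitrary Wilson lines, and we do not compute the McLerran-Venugopalan average. In (i) and (ii) the two nuclei are correlated, and in (iii) they share a profile.

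We borrow the flat connections with a spectral parameter known from the theory of harmonic maps \cite{PU}, Witten's spherical ansatz \cite{Witten}, and the conformal symmetry that Gubser used in hydrodynamics \cite{Gubser}. Symmetry reductions of the Yang-Mills equations to ordinary differential equations are known in other settings, see e.g.\ \cite{KLPR}.

\section{The exact gauge field in nucleus-nucleus collisions}

\subsection{Equations and initial conditions}

We absorb the factor $-ig$ into the gauge field, so that $A$ is anti-Hermitian and $D=\del+[A,\cdot\,]$. We write $|X|^2=2\tr XX^\dag$ and $\tilde X(\k)=\int d^2\x\,e^{-i\k\cdot\x}X(\x)$. A gauge rotation acts as $A^W=W^\dag AW+W^\dag dW$. Nuclei with smooth Wilson lines $U(\x)$ and $V(\x)$ carry the flat transverse fields
\begin{equation}
a=U^\dag dU,\qquad b=V^\dag dV .
\end{equation}
Multiplying $U$ or $V$ on the left by a constant does not change $a$ or $b$, and we use this to set $U=V=1$ at infinity. A path $U_s$ from $1$ to $U$ defines a source $\rho\propto\del_\perp^2(\del_sU_s\,U_s^\dag)$ with Wilson line $U$. In the examples used to compute spectra, such a path is obtained by scaling the phases or the function $f$, and the sources are localized and color neutral.

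In terms of the proper time $\tau$ and the rapidity $\eta$, and in the gauge $A_\tau=0$, the Yang-Mills equations in the forward light-cone are
\begin{gather}
\frac1\tau\del_\tau(\tau\del_\tau A_i)=D_jF_{ji}-\frac1{\tau^2}[A_\eta,D_iA_\eta],\qquad
\tau\del_\tau\Big(\frac1\tau\del_\tau A_\eta\Big)=D_iD_iA_\eta,\nonumber\\
D_i\del_\tau A_i+\frac1{\tau^2}[A_\eta,\del_\tau A_\eta]=0. \label{YM}
\end{gather}
The initial conditions \cite{KMW} are $A_i=a_i+b_i$ and $A_\eta=\frac12\tau^2E+O(\tau^4)$. The longitudinal fields at $\tau=0$ are
\begin{equation}
E=[a_i,b_i],\qquad B=F_{12}=\epsilon_{ij}[a_i,b_j],
\end{equation}
where the sign of $E$ fixes the orientation of $\eta$.

A solution that is smooth up to $\tau=0$ is unique. Indeed, the equations determine its Taylor series in $\tau$ recursively \cite{CFKL}, so two solutions differ by $O(\tau^\infty)$. The potentials and field strengths obey a symmetric hyperbolic system with coefficients $O(1/\tau)$. The squared $L^2$ norm $e(\tau)$ of their difference in a backward cone therefore satisfies $e'\le Ce/\tau$, which forces $e=0$. It is thus enough to exhibit a solution.

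Suppose that in some gauge $A_i(0,\x)$ and $E$ are both diagonal. Define
\begin{equation}
\Phi_X(\tau,\x)=\frac1{2\pi}\int_{|\x-\y|<\tau}d^2\y\,X(\y),\qquad \tilde\Phi_X=\frac{\tau J_1(k\tau)}{k}\tilde X .
\end{equation}
This function obeys $\tau\del_\tau(\tau^{-1}\del_\tau\Phi_X)=\del_\perp^2\Phi_X$. All commutators in (\ref{YM}) vanish for diagonal fields, and the exact solution is the Maxwell field \cite{KMW,GL,RF}
\begin{equation}
A_\eta=\Phi_E,\qquad \del_\tau A_i=-\frac1\tau\epsilon_{ij}\del_j\Phi_B,\qquad F_{12}=\frac1\tau\del_\tau\Phi_B .\label{maxwell}
\end{equation}
We call such a collision abelian. If $a$ and $b$ themselves commute, then $E=B=0$ and nothing is produced. We now show that non-commuting nuclei can also give abelian collisions.

\subsection{An infinite family of exact solutions}\label{flags}

Let $P_1(\x),\dots,P_{N_c}(\x)$ be smooth, mutually orthogonal projectors of rank one, with
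\begin{equation}
P_m\,dP_l=0\quad\text{for }|m-l|\ge2, \label{tri}
\end{equation}
and let $Q_m=P_1+\dots+P_m$. For $N_c=2$ the condition is empty, and $P_1=(1+n\cdot\sigma)/2$ with an arbitrary unit vector field $n(\x)$.

For any $N_c$, take a polynomial curve $\psi(\zeta)\in\mathbb C^{N_c}$ that lies in no hyperplane. Let $Q_m$ project on the span of $\psi,\psi',\dots,\psi^{(m-1)}$. These projectors extend smoothly to the Riemann sphere \cite{DZ}. Differentiation maps the range of $Q_m$ into that of $Q_{m+1}$, so (\ref{tri}) holds. It still holds after we substitute any smooth map $\zeta(\x)$ from the plane to the sphere.

With $\omega=e^{i\pi/3}$, we choose, up to the constant factors mentioned above,
\begin{equation}
U=\sum_{m=1}^{N_c}\omega^{\,m-(N_c+1)/2}P_m,\qquad V=U^\dag. \label{UV}
\end{equation}
Both nuclei are dense, since $U$ and $V$ may vary by amounts of order one over arbitrarily short distances.

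Let $W(\x)\in SU(N_c)$ diagonalize the projectors. By (\ref{tri}), $\Gamma=W^\dag dW$ is tridiagonal. We split it as $\Gamma=\Gamma_0+\Gamma_++\Gamma_-$ into its diagonal, upper and lower parts. Since $UW=Wu$ with $u$ constant and diagonal, we have $a^W=u^\dag\Gamma u$ and $b^W=u\Gamma u^\dag$, that is,
\begin{equation}
a^W=\Gamma_0+\omega\Gamma_++\bar\omega\Gamma_-,\qquad b^W=\Gamma_0+\bar\omega\Gamma_++\omega\Gamma_- .
\end{equation}
The angle $\pi/3$ is chosen because $\omega+\bar\omega=1$. The initial field is therefore diagonal:
\begin{equation}
(a+b)^W=a^W+b^W-\Gamma=\Gamma_0 .
\end{equation}
Using $\omega-1=\omega^2$, we also have $W^\dag aW=\omega^2\Gamma_++\bar\omega^2\Gamma_-$ and $W^\dag bW=\bar\omega^2\Gamma_++\omega^2\Gamma_-$. In this gauge,
\begin{equation}
E=-i\sqrt3\,[\Gamma_{+i},\Gamma_{-i}],\qquad B=-\epsilon_{ij}[\Gamma_{+i},\Gamma_{-j}],
\end{equation}
where the second equation is the diagonal part of the flatness condition for $\Gamma$.

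Let $\gamma_m=\Gamma_{m,m+1}$, and let $H_m$ be the diagonal matrix with entries $1$ and $-1$ in positions $m$ and $m+1$. Then $[\Gamma_{+i},\Gamma_{-j}]=-\sum_m\gamma_{m,i}\bar\gamma_{m,j}H_m$, and $\gamma_{m,i}\bar\gamma_{m,j}=\tr(Q_m\del_iQ_m\del_jQ_m)$. Hence $E=i\sum_m\mathcal E_mH_m$ and $B=i\sum_m\mathcal B_mH_m$, with
\begin{equation}
\mathcal E_m=\sqrt3\,\tr(Q_m\del_iQ_m\del_iQ_m),\qquad
\mathcal B_m=-i\epsilon_{ij}\tr(Q_m\del_iQ_m\del_jQ_m). \label{EB}
\end{equation}
The electric field is diagonal as well. \emph{For every choice of projectors obeying (\ref{tri}), the exact field at all $\tau$ is given by (\ref{maxwell}) and (\ref{EB}).}

\subsection{Classification of abelian $SU(2)$ collisions}\label{class}

We identify $su(2)$ with $\mathbb R^3$ through $e_c=-i\sigma_c/2$, so that the commutator is the cross product. A collision is abelian exactly when there is a unit vector $n(\x)$ with $D_in=0$ at $\tau=0$ and $E\parallel n$. Then $B\parallel n$ too. We work where $(E,B)\ne0$. The identity
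\begin{equation}
(a_1+ia_2)\times(b_1-ib_2)=E-iB
\end{equation}
shows that $a_i$ and $b_i$ are orthogonal to $n$. The condition $D_in=0$ then reads
\begin{equation}
a+b=-j,\qquad j\equiv n\times dn .
\end{equation}
With $\Delta=n\cdot(\del_1n\times\del_2n)$, we have $j_1\times j_2=\Delta n$ and $\epsilon_{il}\del_ij_l=2\Delta n$. It follows that $B=-\Delta n$. There are two cases.

\medskip\noindent\emph{Type I: $B\ne0$.}
Here $j_1,j_2$ is a basis of the plane orthogonal to $n$, so $a_i=j_lM_{li}$ for a real $2\times2$ matrix $M$. Differentiating $n\cdot a=0$ gives
\[
n\cdot\epsilon_{il}\del_ia_l=n\cdot(j_1\times a_2+a_1\times j_2)=\Delta\tr M ,
\]
while $a_1\times a_2=\Delta\det M\,n$. Flatness of $a$ thus requires $\tr M+\det M=0$. The same condition for $b=j(-1-M)$ gives $\det M=1$. Therefore $M=-\frac12+\frac{\sqrt3}2J$ with $J^2=-1$. The remaining components of both flatness conditions reduce to a single equation, and we obtain
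\begin{equation}
a=-\tfrac12j+\tfrac{\sqrt3}2\,jJ,\qquad b=-\tfrac12j-\tfrac{\sqrt3}2\,jJ,\qquad d(jJ)=0. \label{typeI}
\end{equation}
The last equation says that $n$ is a harmonic map for the complex structure $J(\x)$, which need not be the Euclidean one.

Conversely, for any such pair $(n,J)$, the fields (\ref{typeI}) are flat, because $\det M=1$. They obey $D_in=0$, and
\begin{equation}
E=\tfrac{\sqrt3}2(J_{21}-J_{12})\,\Delta\,n,\qquad B=-\Delta\,n . \label{EBI}
\end{equation}
The family (\ref{UV}) corresponds, where $\Delta\ne0$, to the case in which $J$ is pulled back from the sphere by $n$.

\medskip\noindent\emph{Type II: $B=0$ in a neighborhood, $E\ne0$.}
Choose locally a gauge $W$ with $A_i=0$ and $n=e_3$. Put $p=W^\dag aW$ and $q=W^\dag bW$, which are orthogonal to $e_3$. The flat connections $a^W$ and $b^W$ equal $-q$ and $-p$. Hence $dp=dq=0$ and $p_1\times p_2=q_1\times q_2=0$.

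So $p=\hat p\,\xi$ and $q=\hat q\,\xi'$, with color vectors $\hat p,\hat q$ and real one-forms $\xi,\xi'$. Since $E=\xi_i\xi'_i\,\hat p\times\hat q\ne0$ and $B=\epsilon_{il}\xi_i\xi'_l\,\hat p\times\hat q=0$, the two one-forms are parallel. Write a nonzero color component of $p$ as $df$. As $p$ and $q$ are closed, they are locally of the form $p(f)\,df$ and $q(f)\,df$.

Conversely, take any function $f(\x)$ and any two curves $p(f)$, $q(f)$ orthogonal to $e_3$. Define $W,U,V$ as functions of $f$, equal to $1$ at $f=0$, by
\begin{equation}
W^\dag W'=-p-q,\qquad (UW)^\dag(UW)'=-q,\qquad (VW)^\dag(VW)'=-p. \label{typeII}
\end{equation}
In the gauge $W$ the initial data are then
\begin{equation}
A_i=0,\qquad B=0,\qquad E=|\nabla f|^2\,p\times q\parallel e_3 . \label{EBII}
\end{equation}
Nucleus A may be any curve $U(f)$ with $U'\ne0$. It suffices to pick $n(f)$ orthogonal to $U^\dag U'$ and to set $b=-a-n\times dn$.

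\medskip
The two cases cover a dense open subset of the region where $(E,B)\ne0$. \emph{On this subset every abelian $SU(2)$ collision is locally of the form (\ref{typeI}) or (\ref{typeII}), and all collisions of these forms are abelian.} Moreover, $J^2=-1$ gives $-J_{12}J_{21}=1+J_{11}^2$, so $|J_{21}-J_{12}|\ge2$. By (\ref{EBI}), every abelian $SU(2)$ collision obeys
\begin{equation}
|E|\ge\sqrt3\,|B|
\end{equation}
at each point. In particular, no such collision produces a purely magnetic flux tube.

\subsection{Exact solutions with final state interactions}\label{hedge}

We now let the strengths of the two nuclei vary freely, in $SU(2)$ or in an $SU(2)$ subgroup of $SU(N_c)$. We measure lengths in units of a radius $R$, use polar coordinates $(r,\varphi)$, and take
\begin{equation}
U=e^{\chi_An},\quad V=e^{\chi_Bn},\quad n=(\sin\theta\cos\varphi,\,\sin\theta\sin\varphi,\,\cos\theta),\quad r=\tan\frac\theta2 . \label{hog}
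\end{equation}
For $W=e^{\varphi e_3}e^{\theta e_2}$ one finds
\[
W^\dag dW=\cos\theta\,d\varphi\,e_3+s,\qquad s=e_2\,d\theta-e_1\sin\theta\,d\varphi .
\]
Let $i$ act on $s$ as $e_3\times$. Then $a^W=\cos\theta\,d\varphi\,e_3+e^{-i\chi_A}s$, and similarly for $b^W$. In $(a+b)^W$ the coefficient of $s$ is $e^{-i\chi_A}+e^{-i\chi_B}-1$. A constant rotation about $e_3$ replaces it by its modulus $w_0$. The electric field is $E=8\kappa(1+r^2)^{-2}e_3$, and the two parameters are
\begin{align}
w_0^2&=1+8\sin\frac{\chi_A}2\sin\frac{\chi_B}2\cos\frac{\chi_A-\chi_B}2,\nonumber\\
\kappa&=4\sin\frac{\chi_A}2\sin\frac{\chi_B}2\sin\frac{\chi_A-\chi_B}2 . \label{w0}
\end{align}

We extend $\theta$ to $\tau>0$, and define a time $T$, by $\tau\pm r=\tan\frac{T\pm\theta}2$. The forward light-cone becomes the region $T>0$, $T+\theta<\pi$, with metric
\begin{equation}
ds^2=\frac{-dT^2+d\theta^2+\sin^2\theta\,d\varphi^2+\sin^2T\,d\eta^2}{(\cos T+\cos\theta)^2}.
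\end{equation}
The denominator drops out of the Yang-Mills equations by conformal invariance. We look for a solution of the form
\begin{equation}
A=\big(\cos\theta\,d\varphi+h(T)\,d\eta\big)e_3+w(T)\,s . \label{ansatz}
\end{equation}
This is the rotation by $W$ of the smooth field $(w-1)\,n\times dn+h\,n\,d\eta$. Its field strength is
\begin{align}
F_{T\theta}&=w'e_2,& F_{T\varphi}&=-w'\sin\theta\,e_1,& F_{T\eta}&=h'e_3,\nonumber\\
F_{\theta\varphi}&=(w^2-1)\sin\theta\,e_3,& F_{\theta\eta}&=wh\,e_1,& F_{\varphi\eta}&=wh\sin\theta\,e_2 . \label{F}
\end{align}
Insert this in $D_\mu(\sin T\sin\theta\,F^{\mu\nu})=0$. For $\nu=T$, two terms proportional to $\pm w'\cos\theta\,e_2$ cancel. The equations for $\nu=\theta$ and $\nu=\varphi$ coincide. Together with the one for $\nu=\eta$ they read
\begin{equation}
(\sin T\,w')'=-\frac{h^2w}{\sin T}-\sin T\,w(w^2-1),\qquad
\Big(\frac{h'}{\sin T}\Big)'=-\frac{2w^2h}{\sin T}. \label{ODE}
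\end{equation}
Near $\tau=0$ we have $T=2\tau/(1+r^2)+O(\tau^3)$, and $\theta$ changes by $O(\tau^2)$. The gauge $A_\tau=0$ is thus reached by a rotation $1+O(\tau^2)$, and the initial conditions become
\begin{equation}
w=w_0+O(T^2),\qquad h=\kappa T^2+O(T^4). \label{ic}
\end{equation}

Integrating each equation in (\ref{ODE}) twice from $T=0$ gives a contraction for $(w,h/T^2)$ at small $T$. Its fixed point is analytic in $T^2$, $w_0$ and $\kappa$. To continue it, consider
\begin{equation}
\mathcal H=\sin^2T\,w'^2+h^2w^2+\tfrac12h'^2+\tfrac12\sin^2T\,(w^2-1)^2 .
\end{equation}
By (\ref{ODE}), $\mathcal H'=\cot T\,[h'^2+\sin^2T\,(w^2-1)^2]$. So $\mathcal H/\sin^2T$ does not increase for $T\le\pi/2$, and $\mathcal H$ does not increase for $T\ge\pi/2$. This gives
\begin{equation}
\mathcal H\le 2\kappa^2+\tfrac12(w_0^2-1)^2 . \label{bound}
\end{equation}
For all real $w_0$ and $\kappa$, the solution therefore exists on $0<T<\pi$. The functions $h$, $h'$ and $\sin T\,w'$ are bounded, and $w$ grows at most logarithmically as $T\to\pi$. \emph{Eqs.~(\ref{ansatz}), (\ref{ODE}) and (\ref{ic}) give the exact field in the whole forward light-cone, for all $\chi_A$ and $\chi_B$.}

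\section{Gluon production}

\subsection{The spectrum of abelian collisions}

We define the gluon spectrum from the radiation field at null infinity, in the gauge used in discussions of color memory \cite{memory}. Let $u=\tau-r$. Let $f_\eta$ and $f_\varphi$ be the limits of $F_{u\eta}$ and $F_{u\varphi}$ as $\tau+r\to\infty$ at fixed $u$, in a gauge where $A_u$ vanishes in this limit. The energy radiated per $du\,d\eta\,d\varphi$ is $(|f_\eta|^2+|f_\varphi|^2)/g^2$. Decomposing it into frequencies and dividing by the gluon energy gives
\begin{equation}
\frac{dN}{dy\,d^2\k}=\frac{|\mathcal M_\eta|^2+|\mathcal M_\varphi|^2}{\pi g^2k^2},\qquad
\mathcal M_{\eta,\varphi}=\int du\,e^{iku}f_{\eta,\varphi}(u,\varphi), \label{def}
\end{equation}
where $\varphi$ is the azimuth of $\k$. The remaining gauge freedom is a $u$-independent rotation in each direction, so (\ref{def}) is gauge invariant.

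For an abelian collision, (\ref{maxwell}) gives $F_{u\eta}=\del_u\Phi_E$ and $F_{u\varphi}=-(r/\tau)\del_u\Phi_B$. Take $E$ and $B$ of compact support. At null infinity the disc $|\x-\y|<\tau$ becomes the half plane $u+\hat\x\cdot\y>0$, so that
\[
\del_u\Phi_X\to\frac1{2\pi}\int d^2\y\,\delta(u+\hat\x\cdot\y)X(\y).
\]
Hence $\mathcal M_\eta=\tilde E/2\pi$ and $\mathcal M_\varphi=-\tilde B/2\pi$, and
\begin{equation}
\frac{dN}{dy\,d^2\k}=\frac{|\tilde E(\k)|^2+|\tilde B(\k)|^2}{4\pi^3g^2k^2}, \label{specab}
\end{equation}
with $E$ and $B$ taken in the gauge where the field is diagonal. This agrees with the usual reduction formula applied to (\ref{maxwell}). With (\ref{EBI}) or (\ref{EBII}), it is the exact spectrum for types I and II.

For the nuclei (\ref{UV}), with projectors that are constant outside a disc, we insert (\ref{EB}). In terms of the Cartan matrix $C_{ml}=\tr H_mH_l$, the result is
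\begin{equation}
\boxed{\;\frac{dN}{dy\,d^2\k}=\frac1{2\pi^3g^2k^2}\sum_{m,l=1}^{N_c-1}C_{ml}\Big[\tilde{\mathcal E}_m(\k)\tilde{\mathcal E}_l^*(\k)+\tilde{\mathcal B}_m(\k)\tilde{\mathcal B}_l^*(\k)\Big].\;} \label{specN}
\end{equation}
No expansion in either source has been made. For $N_c=2$, where $U=V^\dag=\exp(-i\pi\,n\cdot\sigma/6)$ and $n(\x)$ is arbitrary, this becomes
\begin{equation}
\frac{dN}{dy\,d^2\k}=\frac1{4\pi^3g^2k^2}\bigg[\frac34\Big|\int d^2\x\,e^{-i\k\cdot\x}\,|\nabla n|^2\Big|^2+\Big|\int d^2\x\,e^{-i\k\cdot\x}\,n\cdot(\del_1n\times\del_2n)\Big|^2\bigg]. \label{spec2}
\end{equation}

\subsection{The spectrum with final state interactions}

For the solutions of Sec.~\ref{hedge}, null infinity is the surface $\theta=\pi-T$. On it $u=-\cot T$ and $du\,\del_u=dT\,(\del_T-\del_\theta)$. Contracting (\ref{F}) with $\del_T-\del_\theta$ gives
\[
h'e_3-wh\,e_1\quad\text{for the $\eta$ component},\qquad -\sin T\,[(w^2-1)e_3+w'e_1]\quad\text{for the $\varphi$ component}.
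\]
The potential along this direction is $-w\,e_2$. It is removed by the rotation $e^{\Theta e_2}$, where
\begin{equation}
\Theta(T)=\int_0^Tw(T')\,dT' .
\end{equation}
We identify $e_3$ and $e_1$ with the complex numbers $1$ and $i$. The rotation then multiplies both components by $e^{-i\Theta}$, and they become the $T$-derivatives of
\begin{equation}
z_\eta=h\,e^{-i\Theta},\qquad z_\varphi=-(\cos T+iw\sin T)\,e^{-i\Theta}.
\end{equation}
These derivatives are bounded, since $|z_\eta'|^2+|z_\varphi'|^2\le2\mathcal H$. Adding the contributions of the real and imaginary parts in (\ref{def}), and restoring $R$, we obtain
\begin{equation}
\boxed{\;\frac{dN}{dy\,d^2\k}=\frac1{2\pi g^2k^2}\sum_{\pm}\ \sum_{\nu=\eta,\varphi}\bigg|\int_0^\pi dT\,e^{\pm ikR\cot T}\,z_\nu'(T)\bigg|^2 .\;} \label{specH}
\end{equation}
This is the exact spectrum for all $\chi_A$ and $\chi_B$. It can be checked in two limits.

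For $\chi_A=-\chi_B=\pi/3$ we have $w=0$, $4\kappa^2=3$ and $h=2\kappa(1-\cos T)$. Using $\int_0^\pi dT\sin T\,e^{ik\cot T}=2kK_1(k)$, we find
\begin{equation}
\frac{dN}{dy\,d^2\k}=\frac{16R^2}{\pi g^2}K_1^2(kR).
\end{equation}
The same result follows from (\ref{spec2}) with the $n(\x)$ of (\ref{hog}).

For small $\chi_A$, Eq.~(\ref{w0}) gives $\delta\equiv w_0-1\simeq\chi_A\sin\chi_B$ and $\kappa\simeq-\chi_A(1-\cos\chi_B)$. To first order $w=1+\delta\cos T$ and $h=\kappa\sin^2T$. Then $z_\eta'$ and $z_\varphi'$ are $\kappa$ and $-\delta$ times $(\sin^2T\,e^{-iT})'$, and
\begin{equation}
\frac{dN}{dy\,d^2\k}\simeq\frac{8\chi_A^2(1-\cos\chi_B)}{\pi g^2}\,k^2R^4\big[K_0^2(kR)+K_1^2(kR)\big]. \label{pAcheck}
\end{equation}
The known proton-nucleus result is (\ref{specab}) with $E$ and $B$ rotated by $V$. Here these fields are $8\kappa n/(1+r^2)^2$ and $8\delta\,n/(1+r^2)^2$, up to a constant rotation. The Fourier transform of $4n/(1+r^2)^2$ has squared norm $4\pi^2k^4(K_0^2+K_1^2)$, so (\ref{pAcheck}) is reproduced.

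\subsection{Comparison with the linearized formula}

In our conventions, the formula of \cite{BMT,MT} reads
\begin{equation}
\frac{dN_{\rm lin}}{dy\,d^2\k}=\frac{|\k\times\tilde\alpha(\k)|^2+|\tilde\beta(\k)|^2}{4\pi^3g^2k^2},\quad
\alpha=V(UbU^\dag-b)V^\dag,\quad \beta=VU\,[a_i,b_i]\,U^\dag V^\dag. \label{lin}
\end{equation}
We test it on a collision of type II. Take the constant vectors $p=3e_1$ and $q=4e_2$, and replace $f$ by $\lambda f$, where $f\neq0$ is smooth with compact support. Eq.~(\ref{typeII}) gives
\begin{equation}
U=e^{-\lambda fq}\,e^{\lambda f(p+q)},\qquad V=e^{-\lambda fp}\,e^{\lambda f(p+q)} .
\end{equation}
The exact spectrum is (\ref{specab}) with $E=12\lambda^2|\nabla f|^2e_3$ and $B=0$. It is proportional to $\lambda^4$, and so is the transverse energy $dE_T/dy=\int d^2\k\,k\,dN/dy\,d^2\k$.

In (\ref{lin}), $\alpha$ is a function of $f$ times $df$, so $\k\times\tilde\alpha=0$. The other term is $\beta=12\lambda^2X$, with
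\[
X=|\nabla f|^2\,\hat m(\lambda f),\qquad \hat m(t)={\rm Ad}\big(e^{-tp}e^{t(p+q)}e^{-tq}\big)e_3 .
\]
The frequencies in $\hat m$ belong to the set $\pm4+\{0,\pm3\}+\{0,\pm5\}$, which does not contain zero. So $\hat m=\mu'$ for a bounded function $\mu$, and
\begin{equation}
X=\frac1\lambda\Big[\nabla\cdot\big(\mu(\lambda f)\nabla f\big)-\mu(\lambda f)\nabla^2f\Big]. \label{parts}
\end{equation}
At fixed $\k$ this gives $\tilde X=O(1/\lambda)$.

For the energy we need $\int d^2\k\,|\tilde X|^2/k$. The part with $k>\lambda$ is $O(1/\lambda)$, because $X$ is bounded in $L^2$. The part with $k<\lambda$ is also $O(1/\lambda)$, by (\ref{parts}) and Plancherel's theorem, because $\mu\nabla f$ and $\mu\nabla^2f$ are bounded in $L^1\cap L^2$. Hence
\begin{equation}
\frac{dN_{\rm lin}/dy\,d^2\k}{dN/dy\,d^2\k}=O(\lambda^{-2}),\qquad
\frac{dE_{T,\rm lin}/dy}{dE_T/dy}=O(\lambda^{-1}),
\end{equation}
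where the first relation holds at each $\k$ for which the exact spectrum is nonzero.

The linearized formula can therefore miss all but a vanishing fraction of the radiated energy. The rotation $VU$ makes a coherent flux tube look like a rapidly oscillating one. By contrast, the Coulomb gauge prescription of \cite{BLM} is exact for this example, since $A_i=0$ minimizes its gauge functional.

\subsection{Breakdown of $k_t$-factorization at any finite order}

It was observed in \cite{BMT,MT} that (\ref{lin}) is not $k_t$-factorized. It is still a polynomial in the Wilson lines. By this we mean a finite sum of multilinear functionals of $U,U^\dag,V,V^\dag$, with arbitrary kernels and with derivatives allowed. Any finite order of the iteration of \cite{BMT,MT} has this form too. We now show that, at each fixed $k>0$, the exact spectrum does not.

Suppose that it does, and take two identical hedgehogs, $U=V=e^{-\chi n(\infty)}e^{\chi n}$, with $R=1$. Their matrix elements are linear combinations of $1$ and $e^{\pm i\chi}$. The spectrum is then a trigonometric polynomial in $\chi$. By (\ref{w0}), $\kappa=0$ and $w_0^2=5-4\cos\chi$. So $h=0$, and the spectrum is $S(w_0)/\pi g^2k^2$, where
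\begin{equation}
S(w_0)=\frac12\sum_\pm\bigg|\int_0^\pi dT\,e^{\pm ik\cot T}z_\varphi'(T)\bigg|^2 .
\end{equation}
An even trigonometric polynomial is a polynomial in $\cos\chi$. Thus $S(w_0)=\mathcal P(w_0^2)$ for $1\le w_0\le3$, with $\mathcal P$ a polynomial. However, (\ref{ODE}) defines $S\ge0$ for all real $w_0$, and this function has three properties.

\medskip\noindent(a) \emph{$S$ is real analytic.}
Fix a real $w_0^*$ and let $L=1+|\ln(\pi-T)|$. By (\ref{bound}) there is a constant $K$ such that $|w|\le KL$ and $\sin T\,|w'|\le K$ for this solution. On any interval $[0,T_1]$ with $T_1<\pi$, the solution depends analytically on $w_0$. The same bounds, with $2K$, therefore hold at $T_1$ for complex $w_0$ near $w_0^*$. For $T>T_1$,
\[
w(T)=w(T_1)+\int_{T_1}^T\frac{dT'}{\sin T'}\bigg[\sin T_1\,w'(T_1)-\int_{T_1}^{T'}dT''\sin T''\,w(w^2-1)\bigg].
\]
Use the norm $\sup|w|/L$. The terms containing the data at $T_1$ are bounded independently of $T_1$. On any fixed ball, the double integral has size and Lipschitz constant $O(\int_{T_1}^\pi dT\sin T\,L^3)$. For $T_1$ close to $\pi$ the equation is thus a contraction, uniformly in $w_0$.

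It follows that $w/L$, $\sin T\,w'$ and $\Theta$ are analytic in $w_0$ and uniformly bounded. The same holds for the analytic continuations of the real and imaginary parts of $z_\varphi'=-\sin T\,(w^2-1+iw')e^{-i\Theta}$. Since $S$ is a sum of squares of their integrals against $\cos(k\cot T)$ and $\sin(k\cot T)$, it is analytic.

\medskip\noindent(b) \emph{$S=o(w_0^4)$ as $w_0\to\infty$.}
For $w_0\ge1$, Eq.~(\ref{bound}) gives $|z_\varphi'|\le w_0^2$ and $\sin T\,|w^2-1|\le w_0^2$. The second inequality implies $z_\varphi=O(w_0)$ uniformly in $T$. Integrating by parts on $[\varepsilon,\pi-\varepsilon]$, we get $\sqrt S\le2\varepsilon w_0^2+C(\varepsilon,k)\,w_0$ for every small $\varepsilon>0$.

\medskip\noindent(c) \emph{$S(1)=0$ and $S(0)=4k^2K_1^2(k)>0$.}
These values come from the constant solutions $w=1$ and $w=0$.

\medskip
By (a), $S(w_0)=\mathcal P(w_0^2)$ for all real $w_0$. By (b), $\mathcal P$ has degree at most one. It is non-negative on $(0,\infty)$ and vanishes at $1$, so it vanishes identically. This contradicts $S(0)>0$.

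\emph{At no transverse momentum $k>0$ is the exact nucleus-nucleus spectrum a polynomial in the Wilson lines.} The statement concerns the spectrum before averaging, or equivalently a formula meant to hold for every distribution of the sources. It leaves open whether the average simplifies for a particular distribution. An exact formula for general nuclei must contain infinitely many Wilson lines, and it must reduce to (\ref{specN}) and (\ref{specH}) on the configurations solved here.

\begin{thebibliography}{99}
\bibitem{MV} L.~McLerran and R.~Venugopalan, Phys. Rev. D 49 (1994) 2233, 3352.
\bibitem{KMW} A.~Kovner, L.~McLerran and H.~Weigert, Phys. Rev. D 52 (1995) 3809, 6231.
\bibitem{pA} Yu.~V.~Kovchegov and A.~H.~Mueller, Nucl. Phys. B 529 (1998) 451; A.~Dumitru and L.~McLerran, Nucl. Phys. A 700 (2002) 492; J.-P.~Blaizot, F.~Gelis and R.~Venugopalan, Nucl. Phys. A 743 (2004) 13.
\bibitem{CKW} G.~A.~Chirilli, Yu.~V.~Kovchegov and D.~E.~Wertepny, arXiv:1501.03106.
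\bibitem{LS} M.~Li and V.~V.~Skokov, arXiv:2102.01594; arXiv:2104.01879.
\bibitem{num} A.~Krasnitz and R.~Venugopalan, Nucl. Phys. B 557 (1999) 237; T.~Lappi, Phys. Rev. C 67 (2003) 054903.
\bibitem{Kov} Yu.~V.~Kovchegov, Nucl. Phys. A 692 (2001) 557.
\bibitem{Bal} I.~Balitsky, Phys. Rev. D 70 (2004) 114030.
\bibitem{BMT} J.-P.~Blaizot and Y.~Mehtar-Tani, arXiv:0806.1422.
\bibitem{MT} Y.~Mehtar-Tani, \emph{Classical initial conditions in high energy nucleus-nucleus collisions}, arXiv preprint (November 2008).
\bibitem{BLM} J.-P.~Blaizot, T.~Lappi and Y.~Mehtar-Tani, arXiv:1005.0955.
\bibitem{CFKL} G.~Chen, R.~J.~Fries, J.~I.~Kapusta and Y.~Li, arXiv:1507.03524.
\bibitem{GL} P.~Guerrero-Rodr\'iguez and T.~Lappi, arXiv:2102.09993.
\bibitem{RF} S.~Robicheaux and R.~J.~Fries, arXiv:2607.25137.
\bibitem{Gelis} F.~Gelis, arXiv:2605.02299.
\bibitem{PU} K.~Pohlmeyer, Commun. Math. Phys. 46 (1976) 207; K.~Uhlenbeck, J. Diff. Geom. 30 (1989) 1.
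\bibitem{Witten} E.~Witten, Phys. Rev. Lett. 38 (1977) 121.
\bibitem{Gubser} S.~S.~Gubser, arXiv:1006.0006; S.~S.~Gubser and A.~Yarom, Nucl. Phys. B 846 (2011) 469.
\bibitem{KLPR} K.~Kumar, O.~Lechtenfeld, G.~Pican\c{c}o Costa and J.~R\"ohrig, arXiv:2206.12009.
\bibitem{DZ} A.~M.~Din and W.~J.~Zakrzewski, Nucl. Phys. B 174 (1980) 397; J.~Eells and J.~C.~Wood, Adv. Math. 49 (1983) 217.
\bibitem{memory} M.~Pate, A.-M.~Raclariu and A.~Strominger, arXiv:1707.08016; A.~Strominger, arXiv:1703.05448.
\end{thebibliography}

\end{document}
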